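\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb, tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}[thm]{Definition}

\def\q{{\mathcal Q}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\del{{\partial}}

\begin{document}

\title[Recognizing QA knots is NP-hard]{Recognizing quasi-alternating knots is NP-hard, even among thin knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that it is NP-hard to decide whether a knot is quasi-alternating, even if the knot is known to be thin in knot Floer homology and in both even and odd Khovanov homology. The proof turns a Boolean circuit into a thin knot. A satisfying input yields a quasi-alternating resolution of the knot. Conversely, Donaldson's theorem extracts a satisfying input from a definite filling of its branched double-cover.
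\end{abstract}

\maketitle

\section{Introduction.}

Ozsv\'ath and Szab\'o enlarged the class of non-split alternating links by means of the following recursion \cite{OS}.

\begin{defin}\label{def: qa}
Call a class of links {\em closed} if it contains the unknot, and contains a link $L$ whenever it contains the resolutions $L_0, L_1$ of some crossing of $L$ with $\det(L) = \det(L_0) + \det(L_1)$. The members of the smallest closed class $\q$ are the {\em quasi-alternating (QA) links}.
\end{defin}

The definition offers no way to show that a given link is not QA. For that one turns to necessary conditions. If $L$ is QA, then
\begin{enumerate}
\item its branched double-cover $\Sigma(L)$ is an L-space \cite{OS};
\item each of $\pm\Sigma(L)$ bounds a smooth, negative definite 4-manifold with $H_1 = 0$ \cite[Proof of Lemma 3.6]{OS}; and
\item $L$ is homologically thin, in the following sense \cite{MO,ORS}.
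\end{enumerate}

\begin{defin}\label{def: thin}
A link $L$ with $\det(L) \ne 0$ is {\em homologically thin} if $\widehat{HFK}(L;\Z/2\Z)$ and the reduced even and odd Khovanov homologies $\overline{Kh}(L;\Z)$ and $\overline{Kh}'(L;\Z)$ are free over their coefficient rings and supported on the diagonal $\delta = -\sigma(L)/2$.
\end{defin}

Greene showed that (3) is not sufficient: the knot $11n50$ is homologically thin, yet violates (2) \cite{Gr}. Greene-Watson later found infinitely many such knots \cite{GW}. Greene also classified the QA pretzel links, and he asked for finer obstructions. His classification was extended to Montesinos links by Issa \cite{Is}, following \cite{CK,CO,QCQ}, and Lidman-Sivek classified the QA links of determinant at most $7$ \cite{LS}. Each time the answer is a criterion that can be checked at a glance. Alternating links, too, now have a topological characterization \cite{Gr2,Ho}. So one might hope that a workable test, added to thinness, would single out the QA links.

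Our main result rules this out, under the usual assumptions of complexity theory.

\begin{thm}\label{thm: hard}
It is NP-hard to decide whether a knot diagram represents a QA knot. The problem remains NP-hard when restricted to diagrams of homologically thin knots.
\end{thm}

The theorem follows from a more precise one. Recall that the {\em formal L-spaces} are generated from $S^3$ as $\q$ is from the unknot, with surgery triads in place of skein triples and $|H_1|$ in place of the determinant \cite{GLe}.

\begin{thm}\label{thm: circuit}
There is a polynomial-time algorithm that converts a Boolean circuit $C$ into a diagram of a homologically thin knot $K_C$ for which the following are equivalent:
\begin{enumerate}
\item[(i)] $C$ is satisfiable;
\item[(ii)] $K_C$ is QA;
\item[(iii)] $\Sigma(K_C)$ is a formal L-space;
\item[(iv)] each of $\pm\Sigma(K_C)$ bounds a smooth, negative definite 4-manifold with torsion-free $H_1$.
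\end{enumerate}
\end{thm}

Many problems about links are known to be NP-hard \cite{dMRST,KT,La}, but we know of no earlier hardness result for the QA property. The topological inputs to our proof are Donaldson's theorem, Greene's refinement of it for fillings with torsion-free $H_1$, and the thinness of $11n50$. The new ingredient is a tangle that we call a {\em switch}. It has a twist region of the wrong sign, which a QA resolution can cancel in either of two places. A lattice embedding turns out to face the same binary choice. We couple many switches so that these choices must satisfy the circuit. If they cannot, then the failure can be pushed into a single copy of $11n50$, where the three homology theories do not see it.

Section \ref{s: main} proves the two theorems. Section \ref{s: discussion} draws consequences for obstructions to QA-ness and describes what remains open. In particular, we do not settle Greene's conjecture that there are only finitely many QA links of each determinant.

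\section{Proofs of the main results.}\label{s: main}

\subsection{Networks.}

We describe links in electrical language (cf. \cite{GK}). A {\em network} is a plane multigraph $G$ in which each edge $e$ has a rational {\em conductance} $c(e) = p_e/q_e$, written in lowest terms with $q_e > 0$. Its {\em resistance} is $1/c(e)$. A {\em unit edge} has conductance $1$, and a {\em path} always consists of unit edges. The link $L(G)$ results from the medial construction, with the rational tangle of fraction $c(e)$ placed on $e$. We normalize fractions so that $m$ parallel unit edges amount to conductance $m$, and a path of length $m$ to conductance $1/m$. Deleting and contracting a unit edge give the two resolutions of its crossing. We have the familiar sum over spanning trees
\begin{equation}\label{e: trees}
\det L(G) = \Big| \sum_T \prod_{e \in T} p_e \prod_{e \notin T} q_e \Big|.
\end{equation}
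The {\em energy} of a function $f: V(G) \to \R$ is
\[ E_G(f) = \sum_{e = uv} c(e) \, (f(u)-f(v))^2. \]
We call $G$ {\em definite} if $E_G(f) > 0$ for all non-constant $f$. In that case the sum in \eqref{e: trees} is positive, by the matrix-tree theorem. We call $G$ {\em positive} if it is connected and all its conductances are positive.

By Conway's calculus of rational tangles, two moves preserve $L(G)$.
\begin{itemize}
\item {\em Parallel move.} Merge two edges that bound a bigon, one of which has integer conductance, and add their conductances. Erase the result if the sum is $0$.
\item {\em Series move.} Merge a path of length $p$ and an edge of resistance $r$, joined through vertices of degree two, into one edge of resistance $p+r$. We permit this move only when $r > 0$ or $r < -p$.
\end{itemize}
Both moves and their inverses preserve definiteness. For the series move, the reason is that $1/p + 1/r > 0$, so the new energy is the minimum of the old one over the values at the suppressed vertices, and the minimizer is unique. The inverse moves expand any edge of positive conductance into unit edges.

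The homologically thin links form a closed class. Indeed, this is how Manolescu-Ozsv\'ath prove that QA links are thin \cite[Proofs of Theorems 1 and 2]{MO}, and their argument applies equally to the skein sequence in odd Khovanov homology \cite[Section 5]{ORS}. Fix a closed class, and call $G$ {\em good} if it is definite and $L(G)$ belongs to the class. We say that $G$ {\em reduces} to a collection of networks if $G$ is good whenever all of them are.

\begin{lem}\label{l: good}
\begin{enumerate}
\item[(a)] If $e$ is a unit edge and not a loop, then $G$ reduces to $\{G-e, G/e\}$.
\item[(b)] If $G = G' \cup A$, where $A$ is positive and lies in a disk that meets $G'$ in a single vertex, then $G$ reduces to $G'$.
\item[(c)] Positive networks are good.
\end{enumerate}
\end{lem}

\begin{proof}
If $G-e$ is definite, then so is $G$. The sum in \eqref{e: trees} for $G$ is the total of those for $G-e$ and $G/e$, and both are positive if these networks are good. This gives (a). For (b), expand $A$ into unit edges and induct on their number. If some edge of $A$ is neither a loop nor a bridge, apply (a). Otherwise a Reidemeister I move removes an edge of $A$. Part (c) is the case in which $G'$ is a single vertex.
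\end{proof}

Given integers $\ell, k \geq 2$, put $R = \ell + 1/k$. A {\em switch} of type $(\ell,k)$ consists of a vertex $s$, an edge of resistance $-R$ from $s$ to a vertex called the {\em root}, and two paths out of $s$ called {\em stems}. No other edges meet $s$ or the interiors of the stems. If one stem is removed and the other has length $p \leq \ell$, then a series move turns the switch into an edge of conductance $-1/(R-p)$. For $p = \ell$ this equals $-k$, so it cancels $k$ parallel unit edges. For $p < \ell$ it exceeds $-1$, so a single unit edge absorbs it and stays positive. The next lemma shows that this cancellation survives the presence of other edges.

\begin{lem}\label{l: disk}
Let $D$ be a disk that meets the rest of $G$ in three vertices $a,b,t \in \del D$. Suppose that the part of $G$ in $D$ consists of
\begin{itemize}
\item $k$ unit edges from $t$ to $a$ and one from $t$ to $b$, running along $\del D$;
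\item an edge of resistance $-R$ from $t$ to an interior vertex $s$; and
\item a graph $A$ with positive conductances, which avoids $t$, joins every interior vertex to $\{a,b\}$, and contains a path $P$ of length at most $\ell$ from $s$ to $a$.
\end{itemize}
Then $G$ reduces to networks that agree with $G$ outside $D$ and have the following properties inside $D$: all conductances are positive, every vertex is joined to $\{a,b,t\}$, and there is an edge $tb$. If $P$ has length less than $\ell$, then one edge from $t$ to $a$ suffices in place of $k$, and the resulting networks contain an edge $ta$ as well.
\end{lem}

\begin{proof}
Expand $A$ into unit edges. We induct on their number, and for the sake of the induction we allow $P$ to end at $b$ when its length is less than $\ell$. We may assume that $P$ meets $\{a,b\}$ only at its end.

Suppose that an edge $e$ of $A$, not in $P$, meets $P$ at a vertex interior to $D$. If $e$ is a loop, or if deleting it disconnects part of $A$ from $\{a,b\}$, then $e$ lies in a positive piece attached at one vertex, which we remove by Lemma \ref{l: good}(b). Otherwise, apply Lemma \ref{l: good}(a). Deleting $e$ preserves the hypotheses. Contracting $e$ keeps $a,b,t$ distinct, and it either preserves $P$ or creates a strictly shorter path from $s$ to $\{a,b\}$, which we take as the new $P$.

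Eventually there is no such edge $e$; this includes the case that $s$ has merged with $a$ or $b$. Now $P$ and the negative edge merge into an edge of conductance $-1/(R-p)$ from $t$ to the end of $P$, where $p$ is the length of $P$. Anything between this edge and the parallel edges along $\del D$ is attached at the end of $P$ alone, so we may remove it. If $p = \ell$, then $P$ ends at $a$, and a parallel move cancels the $k$ edges $ta$. If $p < \ell$, then a parallel move with one unit edge leaves an edge of positive conductance.
\end{proof}

\subsection{From circuits to knots.}

We use a variant of the AND/OR constraint graphs of Hearn-Demaine \cite{HD}. A {\em constraint graph} is a connected, loopless plane multigraph $\Gamma$ with one vertex of degree one, whose edge is the {\em tail}, and all other vertices of degree three. Each vertex of degree three is labeled a {\em variable} or a {\em clause}, and each variable has a distinguished incident edge. In a {\em selection}, every clause selects one of its edges, every variable selects either its distinguished edge or both of the others, and no edge is selected at both ends.

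\begin{lem}\label{l: sat}
A Boolean circuit $C$ can be converted in polynomial time into a constraint graph that admits a selection, and that admits a selection omitting the tail iff $C$ is satisfiable.
\end{lem}

\begin{proof}
The steps are standard. By McColl's crossover \cite{Mc}, we may assume that $C$ is a connected planar circuit of NAND gates. Introduce a variable for each input and each gate. Encode the gate $z = \neg(x \wedge y)$ by the clauses $(x \vee z)$, $(y \vee z)$, $(\neg x \vee \neg y \vee \neg z)$, and add a one-literal clause asserting that the output is true. The incidence graph of this formula is planar. Evaluating $C$ on any input satisfies every clause except perhaps the last, and the whole formula is satisfiable iff $C$ is.

Each variable occurs $r \geq 2$ times. As in \cite{Li}, replace it by a ring of copies $v_1,\dots,v_r$, one per occurrence in cyclic order, with clauses $(\neg v_i \vee v_{i+1})$ for $i$ modulo $r$. All the preceding properties persist. After negating some variables, each occurs twice positively and once negatively. Distinguish the edge of the negative occurrence, and suppress the vertices of the two-literal clauses. The result is a constraint graph.

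Regard a variable as selecting its false occurrences, and a clause as selecting a true literal. A two-literal clause holds exactly when its edge is not selected at both ends. Thus selections give precisely the assignments that satisfy every clause except perhaps the last, and that clause holds iff the tail is omitted.
\end{proof}

Fix the constants
\[ k = 11, \qquad \ell = 121, \qquad n = 100. \]
A switch of type $(\ell,k)$ is {\em long}, and a {\em bundle} is a set of $k+1$ parallel unit edges. We build a network $G$ from a constraint graph $\Gamma$ as follows.

\smallskip
{\em The skeleton.} Replace each vertex of degree three by a triangle of bundles. Replace each edge by a {\em wire}, a string of three bundles $B_1 = x_0x_1$, $B_2 = x_1x_2$, $B_3 = x_2x_3$. Here $x_0$ and $x_3$ are corners of triangles, except that on the tail, $x_3$ is the free end. Let $B_0$ be the side of the triangle at $x_0$ that lies on the left as the wire leaves it. Define $B_4$ in the same way at $x_3$, except on the tail.

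\smallskip
{\em The wire switches.} For $i = 1,\dots,4$, place a long switch $\sigma_i$ in the corner between $B_{i-1}$ and $B_i$. Its root is $x_{i-1}$, and its stems have length $\ell$ and run to the other ends of $B_{i-1}$ and $B_i$. The switches lie alternately to the left and right of the wire. The tail gets only $\sigma_1,\sigma_2,\sigma_3$.

\smallskip
{\em The triangles.} Label the corners of a triangle $a,b,t$. For a variable, do this so that the side $bt$ belongs to the wire of the distinguished edge. Put $w = 1$ for a variable and $w = 2$ for a clause. Inside the triangle, place vertices $j,j'$ together with
\begin{itemize}
\item a long switch $s$ with root $t$, a stem of length $\ell$ to $b$, and a stem of length $\ell - w$ to $j$;
\item a long switch $s'$ with root $a$ and stems of length $\ell$ to $b$ and $j'$;
\item an edge $j'a$ of conductance $k - 1/n$, a path of length $n-1$ from $j'$ to $j$, and a unit edge $ja$; and
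\item for a clause only, a path of length $2$ from $j$ to $a$.
\end{itemize}

\smallskip
{\em The end switch.} Along the bundle $B_3$ of the tail, on the side opposite $\sigma_3$, place a switch $s_*$ of type $(2,2)$ with root $x_2$. Its stems have length $2$ and run to $x_3$ and to a new vertex $z$. Join $z$ to $x_2$ by two unit edges.

\begin{figure}
\centering
\begin{tikzpicture}[scale=1.1, every node/.style={font=\small}]
\coordinate (a) at (0,0); \coordinate (b) at (6.4,0); \coordinate (t) at (3,5.2);
\coordinate (s) at (3,3.6); \coordinate (j) at (1.8,2.3);
\coordinate (jj) at (2.8,1.6); \coordinate (ss) at (3.4,0.65);
\draw[line width=2pt] (a)--(b)--(t)--cycle;
\draw[dashed] (s)--(t); \draw[dashed] (ss)--(a);
\draw (s)--node[left]{$\ell$}(b);
\draw (s)--node[right]{$\ell-w$}(j);
\draw (j)--node[right,pos=0.35]{$1$}(a);
\draw[dotted,thick] (a) to[bend left=10] (j);
\draw (j)--node[above right=-2pt]{$n-1$}(jj);
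\draw[double] (jj)--(a);
\draw (ss)--node[right]{$\ell$}(jj);
\draw (ss)--node[above,pos=0.3]{$\ell$}(b);
\foreach \p in {a,b,t,s,j,jj,ss} \fill (\p) circle (2pt);
\node[left] at (a) {$a$}; \node[right] at (b) {$b$}; \node[above] at (t) {$t$};
\node[right] at (s) {$s$}; \node[above] at (j) {$j$};
\node[right] at (jj) {$j'$}; \node[below] at (ss) {$s'$};
\coordinate (r) at (8.8,3.8); \coordinate (x) at (7.4,1.2);
\coordinate (z) at (10.2,1.2); \coordinate (e) at (8.8,1.8);
\draw[line width=2pt] (r)--(x);
\draw (r) to[bend left=8] (z); \draw (r) to[bend right=8] (z);
\draw[dashed] (e)--(r);
\draw (e)--node[below]{$2$}(x); \draw (e)--node[below]{$2$}(z);
\foreach \p in {r,x,z,e} \fill (\p) circle (2pt);
\node[above] at (r) {$x_2$}; \node[below] at (x) {$x_3$};
\node[below] at (z) {$z$}; \node[below] at (e) {$s_*$};
\end{tikzpicture}
\caption{A triangle and the end switch. Thick lines are bundles, dashed edges are negative, and labels are path lengths. The edge $j'a$ has conductance $k-1/n$. The dotted path has length $2$ and is present only for a clause.}\label{f: gadgets}
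\end{figure}

\smallskip
See Figure \ref{f: gadgets}. The wire switches, the interiors of the triangles, and the end switch (with its edges $zx_2$) are the {\em gadgets}. Every bundle has exactly one gadget on each side.

Next we attach a lattice to $G$. Expand each edge $j'a$ into $k-1$ unit edges, in parallel with a branch made of $n-1$ parallel unit edges followed by one more. Every vertex now meets at most $111$ unit edges. The lattice $\Lambda$ is generated by the vertices, subject to the relation that their sum is $0$, and by vectors $y_1,\dots,y_{k'}$ for each switch, where $(\ell',k')$ is the type of the switch. The vertices pair according to the Laplacian of the graph of unit edges. For a switch $s$ with root $t$, set
\[ y_1 \cdot y_1 = \ell'+1, \quad y_i \cdot y_i = 2 \ \ (i > 1), \quad y_i \cdot y_{i+1} = -1, \quad y_1 \cdot s = -1, \quad y_1 \cdot t = 1. \]
All other pairings vanish. The continued fraction $[\ell'+1,2,\dots,2]$ equals $\ell' + 1/k'$. Hence the minimum norm of $\sum_v f(v) v + y$, as $y$ ranges over real combinations of all the $y_i$, is $E_G(f)$.

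This lattice is the Gordon-Litherland form of a spanning surface for $L(G)$. The surface has a disk for each face of $G$ and a half-twisted band across each unit edge. Across each negative edge it has an untwisted band, to which is plumbed a chain of annuli with $\ell'+1,2,\dots,2$ half-twists. Therefore $\det L(G) = |\det \Lambda|$. Moreover, the double-cover $X$ of $D^4$ branched along the pushed-in surface has boundary $\pm \Sigma(L(G))$ and, suitably oriented, intersection pairing $-\Lambda$ \cite[Theorem 3]{GLi}.

One adjustment remains.

\begin{lem}\label{l: knot}
In polynomial time, we can add a parallel path of length $\ell$ to some of the bundles, not including the bundle $B_3$ of the tail, so that $L(G)$ becomes a knot.
\end{lem}

\begin{proof}
A link is a knot iff its determinant is odd, so we must make the pairing on $\Lambda/2\Lambda$ non-degenerate. Let $S$ be the set of skeleton vertices other than the free end of the tail, and let $\Lambda_0$ be the span of the generators not in $S$.

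We claim that $\det \Lambda_0$ is odd. It equals the sum in \eqref{e: trees} for the weighted graph obtained by collapsing $S$ to a point, where we treat each path as one edge. This sum factors over the pieces into which that point cuts the graph. A tree contributes an odd term iff it contains all edges with even denominator and no edge with even numerator. In a triangle, the edges with even denominator are $st$, $s'a$, $j'a$, and either the stem $sj$ (for a variable) or the path of length $2$ (for a clause). They form a spanning tree of the piece, so there is exactly one odd term. The same holds for a wire switch and its negative edge. The exception is the piece containing the last two switches of the tail. There the edges with even denominator are the negative edge of $\sigma_3$ and the two stems of $s_*$, and the only edge with odd numerator that completes them to a tree is the stem from $\sigma_3$ to $x_3$. This proves the claim.

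It follows that a non-zero vector in the radical of $\Lambda/2\Lambda$ has non-constant coefficients on $S$. So its coefficients differ at the ends $u,v \in S$ of some bundle. Let $\phi$ be the linear form that takes the difference of the coefficients at $u$ and $v$. Add a path of length $\ell$ from $u$ to $v$. Its interior vertices span a lattice of odd determinant $\ell$, and after we split this off, the pairing modulo $2$ has changed by $\phi \otimes \phi$. The new radical is the intersection of the old one with $\ker \phi$. Repeat until the radical vanishes. No bundle is used twice.
\end{proof}

From now on, $G$ denotes the network after this adjustment. By parallel moves, the position of an added path within its bundle is immaterial. When $\Gamma$ comes from a circuit $C$, we put $K_C = L(G)$.

\subsection{Resolving the knot.}

\begin{prop}\label{p: resolve}
If $\Gamma$ admits a selection, then $G$ is definite and $L(G)$ is homologically thin. If $\Gamma$ admits a selection omitting the tail, then $L(G)$ is QA.
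\end{prop}

\begin{proof}
Direct each selected edge of $\Gamma$ away from the vertex that selects it. Direct the tail away from its free end if it is omitted, and direct the other edges arbitrarily. Of the two gadgets beside a bundle, one now precedes the other along the wire. Give $k$ unit edges of the bundle to the earlier gadget and one to the later. Each wire switch receives $k$ edges from one of its bundles and one from the other. Each triangle receives $k$ edges from the side of each edge that it selects, and at least one from every side.

We remove the negative edges one gadget at a time, using only the edges given to that gadget. For a wire switch, apply Lemma \ref{l: disk}. In a triangle, we first eliminate $s'$, by applying Lemma \ref{l: good}(a) to the edges of one of its stems in turn. Either some edge is deleted, and then the remnants of the stem are pendant and may be discarded, or the whole stem is contracted. There are two ways to choose the stem.

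\begin{enumerate}
\item[(A)] {\em The stem to $b$.} If it is deleted, then $s'$ becomes an edge $j'a$ of conductance $-k$. This merges with the other edge $j'a$ to give resistance $-n$, then with the path $j'j$ to give resistance $-1$, and finally it cancels the unit edge $ja$. If the stem is contracted, then one unit edge of the side $ab$ absorbs the negative edge.
\item[(B)] {\em The stem to $j'$.} If it is deleted, then $s'$ cancels $k$ unit edges of the side $ab$. If it is contracted, then a unit edge split off from $j'a$ absorbs the negative edge. In both cases, the unit edge $ja$ survives.
\end{enumerate}
We then eliminate $s$ by Lemma \ref{l: disk}, with the roles of $a$ and $b$ exchanged if need be. The choices are as follows.
\[
\begin{array}{l|c|c|l}
\text{triangle} & \text{selected sides} & s' & \text{path } P \\ \hline
\text{variable or clause} & bt & \text{(A)} & \text{stem } sb \text{, length } \ell \\
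\text{variable} & at, ab & \text{(B)} & \text{stem } sj \text{ and edge } ja \text{, length } \ell \\
\text{clause} & at & \text{(A)} & \text{stem } sj \text{ and path of length 2, length } \ell \\
\text{clause} & ab & \text{(B)} & \text{stem } sj \text{ and edge } ja \text{, length } \ell - 1
\end{array}
\]
No two skeleton vertices are ever identified. The ends of each bundle stay joined, because the gadget that received a single edge of it leaves a positive conductance there. Thus $G$ reduces to networks consisting of a positive network $N$ and the end switch.

Suppose that the tail is omitted. Then the end switch received $k \geq 2$ edges from $x_2$ to $x_3$, so Lemma \ref{l: disk} applies to it, with type $(2,2)$ and $(a,b,t) = (x_3,z,x_2)$. Hence $G$ reduces to positive networks. It is therefore good for every closed class, and in particular $L(G)$ is QA.

Suppose instead that the tail is selected, so the end switch received a single edge $e$ of $N$. Resolve and remove the other edges of $N$ as in the proof of Lemma \ref{l: good}(b). This reduces $G$ to two networks: $G_1$, which consists of the end switch and $e$, and $G_0$, which is the end switch with $x_2$ and $x_3$ identified.

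The network $G_0$ is good for every closed class. To see this, resolve the stem to $z$. Contracting it leaves a negative edge that the edges $zx_2$ absorb. Deleting it and removing $z$ leaves parallel edges of conductances $1/2$ and $-2/5$, which form a definite network whose link is the unknot.

Series moves turn $G_1$ into three parallel edges of conductances $2/5$, $1/3$, and $-2/5$. So $G_1$ is definite, and up to mirroring, $L(G_1)$ is the Montesinos knot $M(0;(5,2),(3,1),(5,-2)) = 11n50$. This knot is thin in all three theories \cite[Section 2]{Gr}. It is slice, so the diagonal is $\delta = 0 = -\sigma/2$. Hence $G_1$, and with it $G$, is good for the class of homologically thin links.
\end{proof}

\subsection{Embedding the lattice.}

Let $\Z^m = \langle E_1,\dots,E_m \rangle$ carry the standard positive definite pairing. An embedding $\Lambda \hookrightarrow \Z^m$ is {\em primitive} if its cokernel is torsion-free. We will use the elementary fact that a chain of $r \geq 4$ vectors of norm $2$, in which consecutive vectors pair to $-1$ and the others are orthogonal, takes the form $E_1 - E_2,\dots,E_r - E_{r+1}$ after an automorphism of $\Z^m$. The same holds for $r = 3$, unless the sum of the two outer vectors is divisible by $2$.

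\begin{prop}\label{p: embed}
If $\Lambda$ embeds primitively in some $\Z^m$, then $\Gamma$ admits a selection omitting the tail.
\end{prop}

\begin{proof}
{\em Step 1: the embedding sets each long switch.} The two stems of a long switch form a path $u_0,u_1,\dots,u_r$ with $r \geq 2\ell - 2 = 240$. Its interior vertices form a chain of norm $2$ vectors, so we may write $u_i = E_i - E_{i+1}$ for $0 < i < r$. Consider the first $r$ coordinates of the other generators, each of which has norm at most $\ell + 1 = 122$. A generator orthogonal to the chain is constant in these coordinates, hence zero. In the same way, $u_0$ restricts to $-E_1$ and $u_r$ to $E_r$. The vector $y_1$ of this switch takes some value $c$ in the coordinates of one stem and $c+1$ in those of the other. Both stems have length at least $119$, so $c \in \{0,-1\}$. Thus $y_1$ vanishes on exactly one stem. We say that the switch {\em points} along the other stem.

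On the stem where $y_1$ vanishes, the $i^{th}$ coordinate of any vector $\sum_v f(v) v + y$ is $f(u_i) - f(u_{i-1})$. Different long switches use disjoint sets of coordinates. Let $H$ be the network obtained from $G$ by deleting, from each long switch, the stem along which it does not point. Discard the coordinates of the deleted stems. What is left of the norm is a sum of squares, and its minimum over $y$ is $E_H(f)$. Therefore
\begin{equation}\label{e: psd}
E_H(f) \geq 0 \quad \text{for all } f.
\end{equation}

\smallskip
{\em Step 2: loads.} In $H$, each gadget falls into series-parallel pieces, each attached either at one vertex or at the two ends $u,v$ of a bundle. A piece of the first kind has energy $0$ when $f$ is constant on it. If a piece of the second kind has effective conductance $-\lambda$, then any values of $f(u)$ and $f(v)$ extend over it with energy $-\lambda(f(u)-f(v))^2$. We say that it puts {\em load} $\lambda$ on the bundle.

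A wire switch puts load $k$ on one of its two bundles. The end switch has load $0$, since the conductances $2/5$ and $-2/5$ between $s_*$ and $x_2$ cancel. In a triangle, $s$ puts load $k$ on $bt$ if it points to $b$, and $s'$ puts load $k$ on $ab$ if it points to $b$. It remains to treat the case that $s$ points to $j$.

Suppose first that $s'$ points to $j'$. As in (A), the branch through $j'$ cancels the unit edge $ja$. For a clause, the resistance from $s$ to $a$ is then $(\ell-2)+2$, so the load on $at$ is $k$. For a variable, the conductance from $j$ to $a$ is $0$. Take $f = 1$ on $s$, $j$, and the stem between them, and $f = 0$ on the skeleton and the other gadgets. This extends to a function of energy $-1/R$, contrary to \eqref{e: psd}. So this case does not occur for a variable.

Suppose next that $s'$ points to $b$. The resistance from $s$ to $a$ is positive and less than $\ell$, so the load on $at$ is positive. For a variable, $j$ is joined to $a$ by a unit edge in parallel with a resistance greater than $n-1$. The resistance from $s$ to $a$ therefore exceeds $\ell - 1/n$, and the load on $at$ exceeds $(1/k+1/n)^{-1} > 9.9$.

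Call a load {\em heavy} if it exceeds $9.9$. We have shown that all loads are non-negative, that a clause loads some side heavily, and that a variable heavily loads either $bt$ or both $at$ and $ab$.

\smallskip
{\em Step 3: no bundle is loaded heavily from both sides.} Suppose that a bundle $uv$ is. One of its two gadgets is a wire switch, so its total load exceeds $20.9$. Every bundle, with its added path if it has one, has conductance less than $M = 12.01$. We define $f$ on the skeleton and extend it over the gadgets as in Step 2.

If $uv$ is a side of a triangle, put $f(u) = 1/2$ and $f(v) = -1/2$. Put $f = 0$ at all other corners of triangles and at the free end of the tail, and interpolate linearly along the wires. Then
\[ E_H(f) < (M - 20.9) + 2M \cdot (1/2)^2 + 6M \cdot (1/6)^2 = 5M/3 - 20.9 < 0. \]
If $uv$ is one of the bundles $B_1,B_2,B_3$ of a wire, let $f$ vanish off the interior of that wire, with increment $1$ across $uv$ and $-1/2$ across each of the other two bundles. Then $E_H(f) < 3M/2 - 20.9 < 0$. Both cases contradict \eqref{e: psd}.

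A wire other than the tail has four switches and five bundles $B_0,\dots,B_4$. Hence the triangles at its ends cannot both load it heavily. By Step 2, we obtain a selection in which each vertex selects only edges whose sides it loads heavily.

\smallskip
{\em Step 4: the tail is omitted.} This step adapts Greene's analysis of $11n50$, and it is the only one that uses primitivity. Let $u$ and $u'$ be the midpoints of the stems from $s_*$ to $z$ and to $x_3$, and let $y_1,y_2$ be the extra generators of the end switch. The vectors $u,s_*,u',z,y_1,y_2$ belong to a basis of $\Lambda$, and $z$ and $y_1$ have norm $3$. By primitivity, $u+u'$ is not divisible by $2$. Relabeling coordinates, we get
\[ u = E_1 - E_2, \quad s_* = E_2 - E_3, \quad u' = E_3 - E_4, \quad y_2 = E_5 - E_6. \]
After exchanging $E_5$ with $-E_6$ if necessary, $y_1$ is either $-E_1-E_2-E_5$ or $E_3+E_4-E_5$.

Consider the first case. The first four coordinates of $z$ are $(-1,0,0,0)$ or $(0,1,1,1)$. As $z$ is orthogonal to $y_1$ and $y_2$, this forces $z = -E_1+E_5+E_6$. Then $z + 3u + 2y_1 + y_2 = -5E_2$, which contradicts primitivity.

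So $y_1 = E_3+E_4-E_5$. The pairings of $x_3$ with $u,s_*,u',y_1,y_2$ show that its first six coordinates are $(c,c,c,c+1,2c+1,2c+1)$ for some integer $c$. They contribute at least $3$ to its norm.

Suppose that $\sigma_3$ points to $x_3$, and let $y_1',\dots,y_k'$ be its extra generators. The chain $y_2',\dots,y_k'$ occupies a block of $k$ coordinates. This block is disjoint from the coordinates of the long stems by Step 1, as are $E_1,\dots,E_6$. It is also disjoint from $E_1,\dots,E_6$, because a vector orthogonal to $u,s_*,u',y_1,y_2$ restricts there to a multiple of $(1,1,1,1,2,2)$. The vector $y_1'$ has norm $\ell+1$, has $\ell$ non-zero entries on the stem to $x_3$, and pairs non-trivially with $y_2'$. So its one other non-zero entry lies in the block. Now $x_3$ is orthogonal to $y_1'$, has a single non-zero entry on the stem, and is constant on the block. It is therefore non-zero throughout the block, and
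\[ x_3 \cdot x_3 \geq 3 + 1 + k. \]
But $x_3$ meets just one bundle and two stems, so its norm is $k+3$, a contradiction.

Thus $\sigma_3$ loads $B_2$. By Step 3, $\sigma_2$ loads $B_1$, then $\sigma_1$ loads $B_0$, and so the triangle at $x_0$ does not load $B_0$ heavily. The selection of Step 3 omits the tail.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: circuit}]
Given $C$, construct $\Gamma$ by Lemma \ref{l: sat} and then $G$. The gadgets have bounded size, so with Lemma \ref{l: knot} we obtain a diagram of the knot $K_C = L(G)$ in polynomial time. By Proposition \ref{p: resolve}, the knot is homologically thin, $G$ is definite, and (i) implies (ii). The implications (ii) $\Rightarrow$ (iii) $\Rightarrow$ (iv) hold for every link, by the proofs of \cite[Proposition 3.3 and Lemma 3.6]{OS}; see also \cite[Section 3]{Is}.

Assume (iv). Since $G$ is definite, $\Lambda$ is positive definite and $X$ is negative definite. Choose a negative definite $W$ with $\del W = -\del X$ and $H_1(W)$ torsion-free. By Donaldson's theorem \cite{Do}, the intersection pairing of $X \cup W$ is diagonalizable, so $\Lambda$ embeds in some $\Z^m$. Because $H_1(W)$ is torsion-free and $\del X$ is a rational homology sphere, the restriction $H^2(X \cup W) \to H^2(X)$ is onto \cite[Proof of Lemma 2.1]{Gr}. Hence the embedding is primitive. Proposition \ref{p: embed} and Lemma \ref{l: sat} now give (i).
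\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: hard}]
Circuit satisfiability is NP-complete. The map $C \mapsto K_C$ is a polynomial-time many-one reduction of it to QA recognition, and its image consists of homologically thin knots.
\end{proof}

\section{Discussion.}\label{s: discussion}

\subsection{Obstructions.}

Theorem \ref{thm: circuit} limits what can be hoped for from the finer obstructions sought in \cite[Section 3.1]{Gr}. Call an obstruction to QA-ness {\em checkable} if, whenever it applies to a diagram, that fact has a proof that can be verified in time polynomial in the number of crossings. We place no bound on the time needed to find the proof.

\begin{cor}
Unless $\mathrm{NP} = \mathrm{coNP}$, every checkable obstruction to QA-ness misses some diagram of a homologically thin, non-QA knot.
\end{cor}

\begin{proof}
Otherwise, applying the obstruction to $K_C$ would put unsatisfiability in NP.
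\end{proof}

Condition (2) does decide which of the knots $K_C$ are QA, so it is itself hard to test. The spaces $\Sigma(K_C)$ are L-spaces over $\Z/2\Z$, by thinness and the spectral sequence of \cite{OS}, and they can be triangulated in polynomial time. This gives the following.

\begin{cor}
It is NP-hard to decide whether a triangulated L-space is a formal L-space. It is also NP-hard to decide whether it bounds a smooth, negative definite 4-manifold with $H_1 = 0$.
\end{cor}

For the second statement, orient $\Sigma(K_C)$ as $-\del X$. The proof that (iv) implies (i) used only this orientation.

\subsection{The examples.}

Every unsatisfiable circuit gives a homologically thin, non-QA knot, and each of these misses being QA by one crossing. Indeed, contract one edge of the stem from $s_*$ to $x_3$. The last sentence of Lemma \ref{l: disk} then disposes of the end switch with a single edge of the bundle, so the proof of Proposition \ref{p: resolve} shows that the resulting link is QA for every $C$.

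\subsection{A conjecture.}

The QA links can be enumerated, but we know of no algorithm that recognizes them. Our methods also say nothing about Greene's finiteness conjecture \cite[Conjecture 3.1]{Gr}, because the determinant of $K_C$ grows with the size of $C$.

We expect that Theorem \ref{thm: hard} understates the difficulty of the problem. Definition \ref{def: qa} describes a game, in which one player picks a crossing and the other picks a resolution. In our examples, the first player can settle all the essential choices in advance. We see no reason for this to hold in general.

\begin{conj}
Deciding whether a link is QA is PSPACE-hard.
\end{conj}

\end{document}
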